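\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\x}{\mathbf x}
\newcommand{\vep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cid}{\stackrel{d}{\rightarrow}}
\newcommand{\cip}{\stackrel{\P}{\rightarrow}}
\allowdisplaybreaks

\begin{document}
\title[Sharp conditions for interpoint distances]{Sharp conditions for the
Gumbel law of the maximum interpoint distance in high dimension}
\author{Claude}
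\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest distance among $p$ independent points in $\R^n$, whose coordinates
are independent copies of a random variable $X$, is studied as $n,p\to\infty$.
For every sequence with $\log p=o(n)$, an explicit tail condition is shown to be
sufficient for the Gumbel law and, after a change of one constant, necessary.
For polynomially growing $p$ we determine the domain of attraction exactly, with
no prior moment assumption. If $p\asymp n$, it consists of the nondegenerate laws
with $\P(|X|>x)=o(x^{-8}\log^2x)$. For light tails the Gumbel limit is extended
to $\log p=O(n)$, and this range is the largest possible for general bounded
coordinates. The limit theorems carry over to dependent random walks generated by
any non-additive symmetric kernel. The proofs combine exponential tilting, a
mutual information inequality and Poisson approximation.
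\end{abstract}
\keywords{Interpoint distance, high dimension, Gumbel distribution, domain of
attraction, exponential tilting, Poisson approximation}
\subjclass{Primary 60G70; Secondary 60F10, 60G50, 60D05}
\maketitle

\section{Introduction}

Let $\x_1,\ldots,\x_p$ be random vectors in $\R^n$ whose coordinates are
independent and identically distributed (iid) copies of a random variable $X$.
This paper is concerned with the squared diameter
\[
M_{n,p}:=\max_{1\le i<j\le p}D_{ij},\qquad D_{ij}:=\|\x_i-\x_j\|_2^2,
\]
and with the question of when it is asymptotically Gumbel distributed.

In a fixed dimension, the limit law of the diameter of a random sample depends on
the geometry of the underlying distribution. Matthews and Rukhin \cite{MR} found
a Gumbel limit for normal points, Jammalamadaka and Janson \cite{JJ} treated a
large class of spherically symmetric laws, and Mayer and Molchanov \cite{MM}
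found a Weibull limit for points in a ball.

In growing dimension, Gumbel limits were obtained by Tang, Lu and Xie \cite{TLX}
and by Heiny and Kleemann \cite{HK}, whose Theorem~2.1 is our starting point. For
standardized $X$, that theorem requires $\E[X^4]\le5$. It allows
$p=O(n^{(s-2)/4})$ if $X$ has slightly more than $2s$ moments. It allows
$\log p=o(n^{r/(2-r)})$ if $\E[\exp(\eta|X|^{2r})]<\infty$ with $r\le2/3$ and
$\E[X^4]<5$. The bound on the fourth moment enters through the usual
anti-clustering condition of Poisson approximation (see \cite{HK2}). It is also
present in the almost sure law of the logarithm of Zhang, Zhang and Ding
\cite{ZZD}. Dependent coordinates are considered in \cite{YF}.

Heiny, Jiang, Pham and Qi \cite[Proposition~3.1]{HJPQ} recently removed the bound
on $\E[X^4]$. They analyze a Gaussian field with the same correlations as
$(D_{ij})$ and then apply a high-dimensional central limit theorem. This yields
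$p=O(n^{(s-2)/4})$ under $2s+\vep$ moments, $\log p=o(n^{1/5})$ for sub-Gaussian
$X$, and $\log p=o(n^{1/3}(\log n)^{-2/3})$ for bounded $X$. In their
Remark~3.1(b) they conjecture that the whole of \cite[Theorem~2.1]{HK} holds
without the fourth moment bound.

\subsection{Objective and structure of this paper}
Our aim is to find the true range of the Gumbel law, which turns out to be much
larger than the conjectured one. Theorem~\ref{thm:main} gives a two-sided
criterion for all sequences with $\log p=o(n)$. Theorem~\ref{thm:poly} identifies
the domain of attraction for polynomial $p$. As a consequence, the admissible
polynomial growth rate of \cite{HK,HJPQ} is squared, and sub-Gaussian coordinates
allow $\log p=o(n)$ (Corollary~\ref{cor:mom}). The limit laws are deduced from a
result on dependent random walks, Theorem~\ref{thm:rw}. Exponentially many points
are treated in Theorem~\ref{thm:exp}, and Proposition~\ref{prop:super} shows that
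no general theorem exists beyond that range.

Section~\ref{sec:appl} contains further applications. The results on random walks
are proved in Section~\ref{sec:proof}, and the remaining ones in
Section~\ref{sec:rest}. The Appendix states the tools taken from the literature.

The idea of truncating before applying the Chen--Stein method was used for the
Gaussian field in \cite{HJPQ}. Here we truncate a likelihood ratio under
Cram\'er's exponential change of measure, in the manner of typical-set arguments
from information theory. No multivariate normal approximation is needed. The form
of the equivalence in Corollary~\ref{cor:mom} is modelled on the theorem of Shao
and Zhou \cite{SZ} for the largest sample correlation.

\subsection{Notation}
We write $\x_i=(X_{i1},\ldots,X_{in})^\top$ and let $Y$ be an independent copy of
$X$. The variable $G$ has distribution function $\exp(-e^{-x})$. We always assume
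$p=p_n\to\infty$ and put
\[
L:=\log p,\qquad \gamma:=\sqrt{L/n},\qquad \tilde p:=\binom p2,\qquad
\ell:=\log\tilde p-\tfrac12\log(4\pi\log\tilde p)\sim2L.
\]
We abbreviate $\E[V\mathbf 1_A]$ to $\E[V;A]$, and $a_n\asymp b_n$ means that
$a_n=O(b_n)$ and $b_n=O(a_n)$. The constant $C$ may change between occurrences.
Theorems~\ref{thm:main}, \ref{thm:rw} and \ref{thm:exp} and their proofs apply
along any sequence of pairs $(n,p)$ with $n,p\to\infty$.

\section{Main results: the range of the Gumbel law}

\subsection{Maximum interpoint distance}
We call $X$ \emph{standardized} if $\E[X]=0$, $\E[X^2]=1$ and $\E[X^4]<\infty$.
Then $(X-Y)^2$ has mean $2$ and variance $\sigma^2=2(\E[X^4]+1)\ge4$. We say that
\emph{the Gumbel law holds for $(n,p)$} if
\begin{equation}\label{eq:G}
d_n\Big(\frac{M_{n,p}-2n}{\sigma\sqrt n}-d_n\Big)\cid G
\qquad\text{for some sequence } d_n\sim2\sqrt{\log p}.
\end{equation}
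This is the form of the limit theorems in \cite{HK,HJPQ}. Its validity is
governed by
\[
\Delta_{n,p}(\vep):=\max_{k\in\N,\;k\le\log p}\ \frac nk\,p^{1/k}\,
\P\Big(X^2>\frac{\vep\sqrt{n\log p}}{k}\Big),\qquad\vep>0.
\]
To interpret this quantity, note that $(e\Delta_{n,p}(\vep))^k$ bounds the
expected number of points having $k$ squared coordinates larger than
$\vep\sqrt{n\log p}/k$.

\begin{theorem}\label{thm:main}
Let $X$ be standardized and let $p\to\infty$ be any sequence with $\log p=o(n)$.
\begin{enumerate}
\item[(i)] If $\Delta_{n,p}(1/16)\to0$, then \eqref{eq:G} holds with
$d_n=(b_n-2n)/(\sigma\sqrt n)$, where
\[
b_n=\inf_{\theta>0}\frac1\theta\Big\{\ell+n\log
\E\exp\Big(\theta\min\big\{(X-Y)^2,\tfrac14\sqrt{n\log p}\big\}\Big)\Big\}.
\]
\item[(ii)] If $\P(M_{n,p}>2n+K\sqrt{n\log p})\to0$ for some $K>0$, then
$\Delta_{n,p}(\vep)\to0$ for all $\vep>4K$. In particular, \eqref{eq:G} implies
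$\Delta_{n,p}(9\sigma)\to0$.
\item[(iii)] Writing $n'=\lceil cn\rceil$, the following are equivalent:
\begin{enumerate}
\item[(a)] the Gumbel law holds for $(n',p)$ for every $c>0$;
\item[(b)] $(M_{n',p}-2n')/\sqrt{n'\log p}\cip2\sigma$ for every $c>0$;
\item[(c)] $\Delta_{n,p}(\vep)\to0$ for every $\vep>0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For polynomial growth the constants play no role, and we can allow every
distribution and every normalization.

\begin{theorem}\label{thm:poly}
Let $X$ be any nondegenerate random variable. Let $p_n\ge2$ be nondecreasing,
with $p_{2n}=O(p_n)$ and $n^\alpha=O(p_n)$ for some $\alpha>0$. There exist
$c_n>0$ and $b_n\in\R$ with $c_n(M_{n,p}-b_n)\cid G$ if and only if
\begin{equation}\label{eq:tail}
n\,p_n\,\P\big(X^2>\sqrt{n\log n}\,\big)\to0.
\end{equation}
In that case $\E[X^4]<\infty$, and for standardized $X$ the limit \eqref{eq:G}
holds with $d_n=\sqrt{2\ell}$.
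\end{theorem}

For comparison with earlier work, consider two moment conditions:
\begin{enumerate}
\item[(B1)] $\E\big[|X|^{2s}(\log(e+|X|))^{-s/2}\big]<\infty$, where $s>2$.
\item[(B2)] $\E[\exp(\eta|X|^{2r})]<\infty$ for some $\eta>0$, where $0<r\le1$.
\end{enumerate}

\begin{corollary}\label{cor:mom}
Let $X$ be standardized.
\begin{enumerate}
\item[(i)] Under {\rm(B1)}, \eqref{eq:G} holds with $d_n=\sqrt{2\ell}$ for every
$p\to\infty$ with $p=O(n^{(s-2)/2})$.
\item[(ii)] Let $0<r\le1$. Then \eqref{eq:G} holds for every $p\to\infty$ with
$\log p=o(n^{r/(2-r)})$ if and only if {\rm(B2)} holds. Explicit constants $d_n$
are given in Proposition~\ref{prop:expl}.
\end{enumerate}
\end{corollary}

\begin{remark}
(1) Corollary~\ref{cor:mom} covers all cases of \cite[Theorem~2.1]{HK} and
\cite[Proposition~3.1]{HJPQ}, with no bound on $\E[X^4]$. In particular, it
proves the conjecture of \cite{HJPQ} quoted above. The constant $\sqrt{2\ell}$
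differs from $d_{n,1}$ in \cite{HK} by $o(L^{-1/2})$, so the two are
interchangeable.

(2) If $p\asymp n^\alpha$, then \eqref{eq:tail} reads
$\P(|X|>x)=o\big((x^4/\log x)^{-1-\alpha}\big)$. For $p\asymp n$, eight moments
therefore suffice, whereas \cite{HK,HJPQ} ask for more than twelve.

(3) For a single superpolynomial sequence the value of $\vep$ does matter.
Suppose that $-\log\P(X^2>t)\sim t^r$ with $r<1$ and that
$\log p\sim c\,n^{r/(2-r)}$. Parts (i) and (ii) of Theorem~\ref{thm:main} show
that \eqref{eq:G} holds for small $c$ and fails for large $c$. We do not
determine the critical constant.
\end{remark}

\subsection{Maximum of dependent random walks}
Let $f:\R^2\to\R$ be measurable and symmetric, and let $Z:=f(X,Y)$ have mean
$\mu$ and variance $\sigma^2\in(0,\infty)$. Following \cite{HK}, we consider
\[
S_{ij}:=\sum_{l=1}^nf(X_{il},X_{jl}),\qquad
T_{ij}:=\frac{S_{ij}-n\mu}{\sigma\sqrt n},\qquad
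\rho:=\E[T_{12}T_{13}]=\frac{\Var(\E[Z\mid X])}{\sigma^2}.
\]
The variable $Z-\E[Z\mid X]-\E[Z\mid Y]$ has variance $(1-2\rho)\sigma^2$. Hence
$\rho\le1/2$, with equality exactly when $f$ is \emph{additive}, that is,
$Z=g(X)+g(Y)$ almost surely for some $g$. Additive kernels have to be excluded,
since their limit is not Gumbel even in the Gaussian case
\cite[Theorem~2.3]{HJPQ}. For $f(x,y)=(x-y)^2$ and standardized $X$ we have
$\rho=(\E[X^4]-1)/(2\E[X^4]+2)<1/2$.

Let $Z_n^*$ be the maximum of $f(X_{il},X_{jl})$ over $i<j\le p$ and $l\le n$.
Given truncation levels $\tau_n\in(0,\infty]$, put
\[
Z_n:=\min\{Z,\tau_n\},\qquad\Lambda_n(\theta):=\log\E[e^{\theta Z_n}],\qquad
b_n:=\inf_{\theta>0}\frac{n\Lambda_n(\theta)+\ell}{\theta}.
\]
We need two conditions:
\begin{enumerate}
\item[(C1)] $\P(Z_n^*>\tau_n)\to0$.
\item[(C2)] $\E[Z_n^2e^{a\gamma Z_n};Z_n>1/\gamma]\to0$ for some $a>2/\sigma$.
\end{enumerate}

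\begin{theorem}\label{thm:rw}
Assume $\rho<1/2$, $\log p=o(n)$, {\rm(C1)} and {\rm(C2)}. Then
$d_n:=(b_n-n\mu)/(\sigma\sqrt n)$ satisfies $d_n\sim2\sqrt{\log p}$, and
\begin{equation}\label{eq:rw}
\max_{1\le i<j\le p}d_n(T_{ij}-d_n)\cid G.
\end{equation}
\end{theorem}

The centering can often be written in terms of finitely many cumulants $\kappa_k$
of $Z$. For $m\ge2$ let $K_m(\theta):=\sum_{k=1}^m\kappa_k\theta^k/k!$. Near
$u=0$, the equation $\theta K_m'(\theta)-K_m(\theta)=u^2/2$ has an analytic
solution $\theta(u)=u/\sigma+O(u^2)$. Define $\lambda_k$ and $d_n^{[m]}$ by
\[
K_m'(\theta(u))=\mu+\sum_{k\ge1}\lambda_ku^k,\qquad
d_n^{[m]}:=\frac{\sqrt n}{\sigma}\sum_{k=1}^{m-1}\lambda_k
\Big(\frac{2\ell}{n}\Big)^{k/2}.
\]
The first two of these sequences are\footnote{In the arXiv version of \cite{HK}
the skewness correction is printed with a minus sign. The plus sign is the one
that agrees with the tail expansion used there.}
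\[
d_n^{[2]}=\sqrt{2\ell},\qquad
d_n^{[3]}=\sqrt{2\ell}+\frac{\kappa_3\,\ell}{3\sigma^3\sqrt n}.
\]

\begin{proposition}\label{prop:expl}
Let $\rho<1/2$. Then \eqref{eq:rw} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\E[|Z|^{2+\beta}]<\infty$ for some $\beta>0$, $\log p=O(\log n)$, and
$\P(Z_n^*>\vep\sqrt{n\log p})\to0$ for all $\vep>0$. Here $d_n=\sqrt{2\ell}$.
\item[(b)] $\E[\exp(\eta|Z|^r)]<\infty$ for some $\eta>0$ and $0<r<1$, and
$\log p=o(n^{r/(2-r)})$. Here $d_n=d_n^{[m]}$ with $m=\lceil1/(1-r)\rceil$.
\item[(c)] $\E[\exp(\eta|Z|)]<\infty$ for some $\eta>0$, and $\log p=o(n)$. Here
$d_n$ is as in Theorem~\ref{thm:rw} with $\tau_n=\infty$.
\end{enumerate}
\end{proposition}

\subsection{The case of exponentially many points}
Suppose that $\E[e^{\eta|Z|}]<\infty$ for some $\eta>0$. Put
$\Lambda(\theta):=\log\E[e^{\theta Z}]$ and
$\theta^*:=\sup\{\theta:\Lambda(\theta)<\infty\}$. On $(0,\theta^*)$ the function
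\[
J(\theta):=\theta\Lambda'(\theta)-\Lambda(\theta)
\]
increases strictly from $0$ to a limit $J^*\in(0,\infty]$.

\begin{theorem}\label{thm:exp}
Let $Z$ be non-lattice, with $\E[e^{\eta|Z|}]<\infty$ for some $\eta>0$ and
$\rho<1/2$. Assume $\limsup 2n^{-1}\log p<J^*$, and define
$\theta_n\in(0,\theta^*)$ for large $n$ by $nJ(\theta_n)=\ell$. Then
\[
\theta_n\Big(\max_{1\le i<j\le p}S_{ij}-n\Lambda'(\theta_n)\Big)
+\frac12\log\frac{n\theta_n^2\Lambda''(\theta_n)}{2\ell}\cid G.
\]
\end{theorem}

When $\log p\asymp n$ the fluctuations are of order one, so the non-lattice
assumption cannot be dropped. If $J^*=\infty$, the theorem covers all sequences
with $\log p=O(n)$. This happens whenever $\theta^*=\infty$ and $Z$ has no atom
at its essential supremum. Indeed, if $A=\{Z>z\}$ has positive probability, then
$\pi_\theta:=\E[e^{\theta Z-\Lambda(\theta)};A]\to1$ as $\theta\to\infty$, and
Jensen's inequality gives $J(\theta)\ge\pi_\theta\log(1/\P(A))-\log2$.

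In particular, $M_{n,p}$ is asymptotically Gumbel for all $\log p=O(n)$ if $X$ is
bounded and has no atoms. The same is true for standard normal $X$, where
$\Lambda(\theta)=-\frac12\log(1-4\theta)$ and again $J^*=\infty$. The growth
condition is optimal in the following sense.

\begin{proposition}\label{prop:super}
If $\limsup n^{-1}\log p=\infty$, there is a bounded standardized $X$ such that
$Z=(X-Y)^2$ is non-lattice and $J^*=\infty$, but no affine normalization of
$M_{n,p}$ has a nondegenerate limit.
\end{proposition}

\section{Further applications}\label{sec:appl}

\subsection{\texorpdfstring{$q$}{q}-norms}
Let $q\ge1$ and $f(x,y)=|x-y|^q$. If $f$ were additive, then
$f(x,x')+f(y,y')=f(x,y)+f(x',y')$ would hold almost everywhere, and by continuity
on the whole support of $X$. The choice $x'=x$, $y'=y$ shows that $X$ would be
degenerate. So $\rho<1/2$ is automatic, and Theorems~\ref{thm:rw} and
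\ref{thm:exp} apply to $q$-norms without the assumption $\rho\le1/3$ of
\cite[Theorem~3.1]{HK}.

\subsection{Minimum interpoint distance}
For $f(x,y)=-(x-y)^2$ and $\tau_n=\infty$, conditions (C1) and (C2) hold
trivially. With the corresponding $d_n$, Theorem~\ref{thm:rw} gives
\[
d_n\Big(\frac{2n-\min_{i<j}D_{ij}}{\sigma\sqrt n}-d_n\Big)\cid G
\]
for every standardized $X$ and every $p\to\infty$ with $\log p=o(n)$. The minimum
thus needs only four moments throughout this range.

\subsection{Point process convergence}
In Theorems~\ref{thm:rw} and \ref{thm:exp} and in Proposition~\ref{prop:expl},
the point process of all $\tilde p$ normalized sums converges to a Poisson
process with intensity $e^{-x}\,dx$. This follows from
Proposition~\ref{prop:key} below: with probability tending to one, these points
are the images of the $\xi_{ij}$ defined there under affine maps that tend to the
identity. Hence any fixed number of upper order statistics converge jointly.

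\section{Proofs of Theorems \ref{thm:rw} and \ref{thm:exp}}\label{sec:proof}

\subsection{Preliminaries}
In this subsection $(f_n)$ is any sequence of symmetric kernels. We put
$Z_n=f_n(X,Y)$, $\Lambda_n(\theta)=\log\E[e^{\theta Z_n}]$ and
$J_n(\theta)=\theta\Lambda_n'(\theta)-\Lambda_n(\theta)$. Suppose that
$\theta_n>0$ is an interior point of $\{\Lambda_n<\infty\}$ with
$nJ_n(\theta_n)=\ell$. Define
\begin{gather*}
R:=e^{\theta_nZ_n-\Lambda_n(\theta_n)},\qquad h=h(X):=\E[R\mid X],\qquad
s_n^2:=n\theta_n^2\Lambda_n''(\theta_n),\\
W_{ij}:=\theta_n\Big(\sum_{l=1}^nf_n(X_{il},X_{jl})-n\Lambda_n'(\theta_n)\Big),
\qquad \xi_{ij}:=W_{ij}+\log\frac{s_n}{\sqrt{2\ell}}.
\end{gather*}
Let $\Q$ be the probability measure with density $e^{W_{12}+\ell}$ with respect
to $\P$. This density is a product of $n$ independent copies of $R$. Under $\Q$,
the pairs $(X_{1l},X_{2l})$ are therefore iid, and $X_{1l}$ has density $h$ with
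respect to the law of $X$. We use the nonnegative convex function
$\phi(u):=u\log u-u+1$, for which $\E[\phi(h)]=\E[h\log h]$.

\begin{proposition}\label{prop:key}
Assume $L=O(n)$, $s_n^2\asymp L$, and
\begin{enumerate}
\item[(A1)] $\sqrt{2\pi}\,s_n\,e^{\ell}\,\P(W_{12}>x)\to e^{-x}$ for all
$x\in\R$,
\item[(A2)] $\limsup n\E[h\log h]/L<1$.
\end{enumerate}
Then $\max_{i<j}\xi_{ij}\cid G$, and the point process of the $\xi_{ij}$,
$1\le i<j\le p$, converges to a Poisson process with intensity $e^{-x}\,dx$.
\end{proposition}

\begin{proof}
By monotonicity, (A1) holds locally uniformly in $x$. The shift
$\log(s_n/\sqrt{2\ell})$ is bounded, and
$\tilde p\,e^{-\ell}=\sqrt{4\pi\log\tilde p}\sim\sqrt{4\pi\ell}$. Hence
\begin{equation}\label{eq:mean}
\tilde p\,\P(\xi_{12}>x)\to e^{-x},\qquad x\in\R.
\end{equation}
Let $A$ be a finite union of intervals $(x,y]$ and half-lines $(x,\infty)$, and
put $\lambda:=\int_Ae^{-x}\,dx$. There is a constant $B$ such that $\xi_{ij}\in A$
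implies $W_{ij}>-B$. By (A2), we can fix $\delta>0$ with
$n\E[h\log h]\le(1-2\delta)L$ for large $n$. Call $\x_i$ \emph{good} if
\[
H(\x_i):=\prod_{l=1}^nh(X_{il})\le p^{1-\delta}.
\]

\emph{Step 1: extreme pairs consist of good points.}
For $0<u\le1$ we have $u\log^2u\le(1-u)^2\le2\phi(u)$. The function
$u(\log^+u)^2$ is convex, so conditional Jensen gives
\[
\E[h\log^2h]\le2\E[\phi(h)]+\E[R\log^2R]
=2\E[h\log h]+\frac{s_n^2}{n}+\frac{\ell^2}{n^2}=O(L/n).
\]
Under $\Q$, the iid sum $\log H(\x_1)$ thus has mean at most $(1-2\delta)L$ and
variance $O(L)$. By Chebyshev's inequality, $\Q(\x_1\text{ is not good})=O(1/L)$.
Consequently,
\begin{equation}\label{eq:bad}
\tilde p\,\P(W_{12}>-B,\ \x_1\text{ is not good})
\le\tilde p\,e^{B-\ell}\,\Q(\x_1\text{ is not good})=O(L^{-1/2}).
\end{equation}

\emph{Step 2: good points do not form clusters.}
Let $I_{ij}$ be the indicator of the event that $\xi_{ij}\in A$ and both $\x_i$
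and $\x_j$ are good. By \eqref{eq:mean}, \eqref{eq:bad} and symmetry,
$\tilde p\,\E[I_{12}]\to\lambda$. Since $H(\x_1)=\E[e^{W_{12}+\ell}\mid\x_1]$,
Markov's inequality shows that for good $\x_1$
\[
\P(W_{13}>-B\mid\x_1)\le e^{B-\ell}p^{1-\delta}=O(\sqrt L\,p^{-1-\delta}).
\]
The variables $W_{12}$ and $W_{13}$ are independent given $\x_1$, so
\[
\E[I_{12}I_{13}]\le\E[I_{12}]\cdot O(\sqrt L\,p^{-1-\delta})=o(p^{-3}).
\]
Lemma~\ref{lem:agg} now gives $\P(\sum_{i<j}I_{ij}=0)\to e^{-\lambda}$. By
\eqref{eq:bad}, the probability that no $\xi_{ij}$ lies in $A$ has the same
limit. Taking $A=(x,\infty)$ proves the first claim. The second follows from
\eqref{eq:mean} and Lemma~\ref{lem:kal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rw}}
We apply Proposition~\ref{prop:key} to $f_n=\min\{f,\tau_n\}$. By (C1), with
probability tending to one this truncation changes none of the $S_{ij}$.
Condition (C1) also implies $n\P(Z>\tau_n)\to0$. Thus $Z_n\cip Z$, and the
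Cauchy--Schwarz inequality gives $\E[Z_n]=\mu+o(n^{-1/2})$.

\emph{The tilting parameter.}
The variables $V_n:=(1+Z_n^2)\exp(a\gamma Z_n^+)$ are uniformly integrable.
Indeed, $V_n\le e^a(1+Z^2)$ on $\{Z_n\le1/\gamma\}$, and (C2) controls the
complement. Fix $a'\in(2/\sigma,a)$. For $0\le\theta\le a'\gamma$ and all real
$z$ we have $\theta|z|e^{\theta z}\le C\exp(a\gamma z^+)$. Therefore, along any
sequence $\theta\in[0,a'\gamma]$,
\begin{equation}\label{eq:ui}
\E[Z_n^ke^{\theta Z_n}]\to\E[Z^k]\quad(k=0,1,2),\qquad
\theta\,\E[|Z_n|^3e^{\theta Z_n}]\to0,
\end{equation}
because the integrands converge in probability and are bounded in absolute value
by $CV_n$. It follows that $\Lambda_n''\to\sigma^2$ uniformly on $(0,a'\gamma]$.
Uniformly on this interval,
\[
J_n(\theta)=\int_0^\theta t\Lambda_n''(t)\,dt\sim\frac{\sigma^2\theta^2}{2},
\qquad\Lambda_n'(\theta)-\E[Z_n]\sim\sigma^2\theta.
\]
As $\ell/n\sim2\gamma^2$, the equation $nJ_n(\theta_n)=\ell$ has a solution
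$\theta_n\sim2\gamma/\sigma$, and $s_n^2\sim4L\sim2\ell$. By convexity,
\begin{equation}\label{eq:conv}
n\Lambda_n(\theta)+\ell\ge n\Lambda_n(\theta_n)+\ell
+n(\theta-\theta_n)\Lambda_n'(\theta_n)=n\theta\Lambda_n'(\theta_n),
\end{equation}
with equality at $\theta=\theta_n$. Hence $b_n=n\Lambda_n'(\theta_n)$,
$d_n\sim2\sqrt L$ and $d_n/(\sigma\sqrt n)\sim\theta_n$. The theorem will follow
from Proposition~\ref{prop:key} once (A1) and (A2) are verified.

\emph{Proof of {\rm(A1)}.}
Under $\Q$ the summands $f_n(X_{1l},X_{2l})$ have variance
$\Lambda_n''(\theta_n)\to\sigma^2$. By \eqref{eq:ui}, their third absolute
central moment is $o(1/\theta_n)$. Let $F_n(w):=\Q(W_{12}\le w)$ and let $\Phi$
be the standard normal distribution function. The Berry--Esseen theorem yields
\[
\sup_w|F_n(w)-\Phi(w/s_n)|=o\big(1/(\theta_n\sqrt n)\big)=o(1/s_n).
\]
By Fubini's theorem and dominated convergence,
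\begin{align*}
s_ne^\ell\,\P(W_{12}>x)&=s_n\E_\Q[e^{-W_{12}};W_{12}>x]
=s_n\int_x^\infty e^{-w}\big(F_n(w)-F_n(x)\big)\,dw\\
&\to\int_x^\infty e^{-w}\,\frac{w-x}{\sqrt{2\pi}}\,dw
=\frac{e^{-x}}{\sqrt{2\pi}}.
\end{align*}

\emph{Proof of {\rm(A2)}.}
Put $v:=\log R$. Since $\Lambda_n(\theta_n)/\theta_n\to\mu$, we have
$v/\theta_n\cip Z-\mu$. The inequalities $|e^v-1|\le|v|e^{v^+}$ and
$\phi(e^v)\le v^2e^{v^+}/2$ give
\[
|R-1|/\theta_n\le CV_n,\qquad\phi(R)/\theta_n^2\le CV_n.
\]
By the first bound, $(R-1)/\theta_n\to Z-\mu$ in mean, and hence
$(h-1)/\theta_n\to\zeta:=\E[Z\mid X]-\mu$ in mean. This implies
$\phi(h)/\theta_n^2\cip\zeta^2/2$. By the second bound and conditional Jensen,
$0\le\phi(h)/\theta_n^2\le C\,\E[V_n\mid X]$, and the right-hand side is
uniformly integrable. Since $\E[\zeta^2]=\rho\sigma^2$, we obtain
\[
n\E[h\log h]=n\theta_n^2\big(\rho\sigma^2/2+o(1)\big)=(2\rho+o(1))L.
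\]
As $\rho<1/2$, this proves (A2).\qed

\subsection{Proof of Theorem \ref{thm:exp}}
We apply Proposition~\ref{prop:key} with $f_n=f$. By passing to subsequences, we
may assume that $L/n$ converges. If the limit is zero, then (C1) and (C2) hold
with $\tau_n=\infty$, and the preceding proof verifies all assumptions of the
proposition. Otherwise $\theta_n\to\theta_0\in(0,\theta^*)$, so that
$n/L\to2/J(\theta_0)$ and $s_n^2\asymp L$.

For $x\in\R$ define $\theta_n'$ by
$\Lambda'(\theta_n')=\Lambda'(\theta_n)+x/(n\theta_n)$. Then
$\theta_n'=\theta_n+O(1/n)$. Since $J'(\theta)=\theta\Lambda''(\theta)$, we get
$nJ(\theta_n')=\ell+x+O(1/n)$. Lemma~\ref{lem:br} at $\theta_n'$ gives (A1) for
the events $\{W_{12}\ge x\}$. The limit is continuous in $x$, so (A1) follows.

Let $R_0$ and $h_0$ be defined like $R$ and $h$, with $\theta_0$ in place of
$\theta_n$. Choose $t>1$ with $t\theta_0<\theta^*$. Then
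$\E[|h-h_0|^t]\le\E[|R-R_0|^t]\to0$, and so $\E[h\log h]\to\E[h_0\log h_0]$. By
the symmetry of $f$, both marginals of the density $R_0$ equal $h_0$. Therefore
\[
J(\theta_0)-2\E[h_0\log h_0]=\E\Big[R_0\log\frac{R_0}{h_0(X)h_0(Y)}\Big].
\]
The right-hand side is the mutual information of the tilted pair. It is strictly
positive unless $R_0=h_0(X)h_0(Y)$ almost surely, and that identity would make
$f$ additive. We conclude that
\[
\frac{n\E[h\log h]}{L}\to\frac{2\E[h_0\log h_0]}{J(\theta_0)}<1,
\]
which is (A2).\qed

\section{Proofs of the remaining results}\label{sec:rest}

\subsection{Proof of Proposition \ref{prop:expl}}
Put $a=3/\sigma$. In case (c), (C1) is trivial and (C2) follows by dominated
convergence. In the other two cases we choose $\tau_n$, $m$ and $\beta\in(0,1]$
such that (C1) holds, $n\gamma^{m+1}\to0$, and
\begin{equation}\label{eq:taylor}
n\gamma^{m+\beta}\,\E\big[|Z_n|^{m+\beta}e^{a\gamma Z_n^+}\big]\to0,\qquad
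n\gamma^k\,\E[Z^k;Z>\tau_n]\to0\quad(1\le k\le m).
\end{equation}

In case (a), take $m=2$ and assume without loss of generality that $\beta\le1$.
Let $\tau_n=\vep_n\sqrt{nL}$, where $\vep_n\to0$ so slowly that (C1) holds and
$\tau_n\ge\sqrt n$. Then $\exp(a\gamma Z_n^+)\le p^{a\vep_n}=n^{o(1)}$ and
$\E[Z^k;Z>\tau_n]\le Cn^{(k-2-\beta)/2}$. All expressions in \eqref{eq:taylor}
are therefore at most $n^{-\beta/2+o(1)}$.

In case (b), take $\beta=1$ and $\tau_n=\sqrt{nL}$. The growth condition says
that $L=o(\tau_n^r)$. Hence $np^2\P(Z>\tau_n)\to0$, which gives (C1). For
$0\le z\le\tau_n$ we have $\gamma z\le(L/\tau_n^r)z^r$. So
$\exp(a\gamma Z_n^+)\le\exp(\eta|Z|^r/2)$ for large $n$, and the first
expectation in \eqref{eq:taylor} is bounded. Moreover,
$\gamma=o(n^{-(1-r)/(2-r)})$ and $(m+1)(1-r)\ge2-r$, so $n\gamma^{m+1}\to0$. The
second part of \eqref{eq:taylor} holds because $Z$ has all moments and
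$\tau_n\ge\sqrt n$.

The first part of \eqref{eq:taylor} shows that the expectation in (C2) is
$o(1/(n\gamma^2))=o(1)$. Thus Theorem~\ref{thm:rw} applies, and it remains to
expand $b_n$. We have
$|e^v-\sum_{k=0}^mv^k/k!|\le C|v|^{m+\beta}e^{v^+}$ for all real $v$. Together
with \eqref{eq:taylor} this gives, uniformly for $0\le\theta\le a\gamma$,
\[
\E[e^{\theta Z_n}]=\sum_{k=0}^m\frac{\theta^k\E[Z^k]}{k!}+o(1/n),
\qquad\text{and hence}\qquad\Lambda_n(\theta)=K_m(\theta)+o(1/n).
\]
Put $u=\sqrt{2\ell/n}\sim2\gamma$ and $I=[\gamma/\sigma,3\gamma/\sigma]$. For
large $n$, the interval $I$ contains $\theta_n$ and $\theta(u)$, and $K_m$ is
convex on $I$. Arguing as in \eqref{eq:conv}, we find
\[
b_n=n\min_{\theta\in I}\frac{K_m(\theta)+u^2/2}{\theta}+o(1/\gamma)
=nK_m'(\theta(u))+o(1/\gamma).
\]
Since $nu^m=o(1/\gamma)$, it follows that
$(b_n-n\mu)/(\sigma\sqrt n)=d_n^{[m]}+o(L^{-1/2})$. An error of this size does
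not affect \eqref{eq:rw}.\qed

\subsection{Proof of Theorem \ref{thm:main}}
From now on $Z=(X-Y)^2$ and $Z^{(l)}:=(X_{1l}-X_{2l})^2$. We use two elementary
facts. First, with $c_0:=\min\{\P(X\le0),\P(X\ge0)\}$,
\begin{equation}\label{eq:ZX}
Z\le4\max\{X^2,Y^2\},\qquad\P(Z>t)\ge c_0\,\P(X^2>t),
\end{equation}
the latter because $Z\ge X^2$ when $XY\le0$. Note that $c_0>0$ for centered $X$.
Second, $D_{12},D_{34},\ldots$ are independent, so for any sequence $(x_n)$
\begin{equation}\label{eq:disj}
\P(M_{n,p}>x_n)\to0\quad\text{implies}\quad p\,\P(D_{12}>x_n)\to0.
\end{equation}

(i) Write $\Delta=\Delta_{n,p}(1/16)$. We apply Theorem~\ref{thm:rw} with
$\tau_n=\frac14\sqrt{nL}$ and $a=3/2>2/\sigma$. By \eqref{eq:ZX},
$\P(Z_n^*>\tau_n)\le np\,\P(X^2>\tau_n/4)\le\Delta$, so (C1) holds. For integers
$k\le L$ we have $\P(Z>\tau_n/k)\le2\Delta(k/n)e^{-L/k}$. As $\gamma\tau_n=L/4$,
\[
\E\Big[Z_n^2e^{a\gamma Z_n};\frac{\tau_n}k<Z_n\le\frac{2\tau_n}k\Big]
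\le\frac{nL}{4k^2}\,e^{3L/(4k)}\cdot2\Delta\,\frac kn\,e^{-L/k}
=\frac\Delta2\cdot\frac Lk\,e^{-L/(4k)}.
\]
Let $k$ run through the powers of two in $[2,L]$. The intervals
$(\tau_n/k,2\tau_n/k]$ then cover $(1/\gamma,\tau_n]$, because
$2\tau_n/L<1/\gamma$. The sum of $ve^{-v/4}$ over a geometric sequence of ratio
two is bounded by an absolute constant. So the expectation in (C2) is at most
$C\Delta\to0$.

(ii) Let $\vep>4K$ and suppose that $\Delta_{n,p}(\vep)\not\to0$. Along a
subsequence there are then $c>0$ and integers $k=k_n\le L$ such that
\begin{equation}\label{eq:fail}
\P(X^2>t)\ge c\,\frac kn\,e^{-L/k},\qquad\text{where }
t:=\frac{\vep\sqrt{nL}}k\ge\frac\vep\gamma\to\infty.
\end{equation}
Since $\E[X^4]<\infty$, the left-hand side is $o(t^{-2})=o(k^2/(nL))$. This
forces $L/k\to\infty$. Put
\[
U:=\sum_{l=1}^n\min\{Z^{(l)},t/2\},\qquad N:=\#\{l\le n:Z^{(l)}>t\},\qquad
j:=\lceil k/2\rceil,
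\]
so that $D_{12}\ge U+Nt/2$. We have $\Var(U)=O(n)$ and
\[
0\le2n-\E[U]\le n\E[Z;Z>t/2]=o(n/t)=o(\sqrt{nL}).
\]
Hence $\P(U>2n-(\vep/4-K)\sqrt{nL})\to1$. On $\{N\ge j\}$ we have
$Nt/2\ge\vep\sqrt{nL}/4$. Both $U$ and $N$ are nondecreasing functions of the
independent variables $Z^{(l)}$. Lemma~\ref{lem:harris} therefore gives, for
large $n$,
\[
\P(D_{12}>2n+K\sqrt{nL})\ge\tfrac12\P(N\ge j).
\]
Choose $j$ disjoint blocks of $\lfloor n/k\rfloor\ge n/(2k)$ coordinates. By
\eqref{eq:ZX} and \eqref{eq:fail}, each block contains an $l$ with $Z^{(l)}>t$
with probability at least $1-\exp(-\frac12c_0c\,e^{-L/k})\ge c_1e^{-L/k}$, where
$c_1\in(0,1]$ is a constant. Thus
\[
p\,\P(N\ge j)\ge c_1^{\,j}\,e^{L(1-j/k)}.
\]
For $k=1$ the right-hand side equals $c_1$. For $k\ge2$ we have $j\le2k/3$, so it
is at least $\exp(k\log c_1+L/3)$, which exceeds $1$ for large $n$ because
$k=o(L)$. This contradicts \eqref{eq:disj}. For the last assertion of (ii), note
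that \eqref{eq:G} implies $(M_{n,p}-2n)/\sqrt{nL}\cip2\sigma$, so every
$K>2\sigma$ is admissible.

(iii) The function $\Delta_{n,p}$ is nonincreasing, and
$\Delta_{n',p}(\vep)=(n'/n)\,\Delta_{n,p}(\vep\sqrt{n'/n})$. Hence (c) implies
(a) by part (i). Clearly (a) implies (b). By part (ii), (b) implies
$\Delta_{n,p}(10\sigma\sqrt c)\to0$ for all $c>0$, which is (c).\qed

\subsection{Proof of Theorem \ref{thm:poly}}
Put $g_n:=\sqrt{n\log n}$. The assumptions give $L\asymp\log n$ and, for fixed
$\delta\in(0,1)$,
\begin{equation}\label{eq:doubling}
np_n\le C_\delta\,mp_m\quad\text{and}\quad g_m\sim\sqrt\delta\,g_n,
\qquad\text{where } m=\lceil\delta n\rceil.
\end{equation}
So the condition $np_n\P(X^2>\vep g_n)\to0$ does not depend on $\vep>0$. In
particular, \eqref{eq:tail} is invariant under shifts and rescalings of $X$.

\emph{Sufficiency.}
Condition \eqref{eq:tail} gives $\P(X^2>g_m)\le Cm^{-1-\alpha}$ for all $m\ge2$.
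Hence $\E[|X|^{4+2\alpha}]<\infty$ and $\E[Z^{2+\alpha}]<\infty$. By
\eqref{eq:ZX}, $\P(Z_n^*>\vep\sqrt{nL})\to0$ for all $\vep>0$. The claim now
follows from Proposition~\ref{prop:expl}(a).

\emph{Necessity.}
Shift $X$ so that it has median zero. Then \eqref{eq:ZX} holds with
$c_0\ge1/2$. Assume $c_n(M_{n,p}-b_n)\cid G$. Let $\nu_n$ be a median of $D_{12}$
and put $\beta_n:=b_n-\nu_n$. We have
$\P(M_{n,p}<\nu_n)\le2^{-\lfloor p/2\rfloor}\to0$. Since $G$ is unbounded below,
this forces $c_n\beta_n\to\infty$. Therefore
\begin{equation}\label{eq:stable}
(M_{n,p}-\nu_n)/\beta_n\cip1.
\end{equation}
Let $A_n:=\max\{1,\beta_n/g_n\}$ for $n\ge2$. We first show that
\begin{equation}\label{eq:eta}
\eta_n:=np_n\,\P(Z>3A_ng_n)\to0.
\end{equation}
Put $t=A_ng_n$ and $q=\P(Z>3t)$. Let $N$ be the number of $l\le n$ with
$Z^{(l)}>3t$ and $D_{12}-Z^{(l)}\ge\nu_n-t$. These two events are independent,
and the second has probability at least $1/2-\P(Z>t)\ge1/4$ for large $n$. So
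$\E[N]\ge nq/4$ and $\E[N^2]\le nq+n^2q^2$. By the Cauchy--Schwarz inequality,
\[
\P(D_{12}>\nu_n+2t)\ge\P(N\ge1)\ge\frac{nq}{16(1+nq)}.
\]
The left-hand side is $o(1/p)$ by \eqref{eq:stable} and \eqref{eq:disj}. This
proves \eqref{eq:eta}.

If $(A_n)$ is bounded, then \eqref{eq:eta} and \eqref{eq:ZX} give
\eqref{eq:tail}. Suppose that it is unbounded. We derive a contradiction along
the record times, that is, along those $n$ with $A_n=\max_{2\le m\le n}A_m$.
There $A_n\to\infty$, eventually $\beta_n=A_ng_n$, and
\begin{equation}\label{eq:record}
\P(Z>3A_ng_m)\le\frac{\eta_m}{mp_m}\le Cm^{-1-\alpha},\qquad2\le m\le n.
\end{equation}
Taking $m=\lceil\delta n\rceil$ and using \eqref{eq:doubling} and \eqref{eq:ZX},
we see that $np_n\P(X^2>\vep\beta_n)\to0$ for every $\vep>0$. Hence there are
$\vep_n\in(0,1]$ with $\vep_n\to0$ and $\P(Z_n^*>\vep_n\beta_n)\to0$. Define
\[
U_l:=A_n^{-1}\min\{Z^{(l)},\vep_n\beta_n\}\in[0,\vep_ng_n].
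\]
We have $\P(U_1>3g_m)\le Cm^{-1-\alpha}$ for all $m\ge2$, by \eqref{eq:record}
for $m\le n$ and trivially for $m>n$. So $\E[U_1^{2+\alpha}]$ is bounded in $n$.
Since $A_n\to\infty$, we have $U_1\cip0$, and therefore $\E[U_1^2]\to0$.

Let $\theta=K\sqrt{(\log n)/n}$ with a constant $K>0$. Then
$e^{\theta U_1}\le n^{K\vep_n}$. The inequality
$e^v\le1+v+v^2+v^{2+\alpha}e^v$, valid for $v\ge0$, yields
\[
n\log\E[e^{\theta U_1}]-n\theta\E[U_1]
\le n\theta^2\E[U_1^2]+Cn^{1+K\vep_n}\theta^{2+\alpha}=o(\log n).
\]
By Markov's inequality,
\[
\P\Big(\sum_{l=1}^nU_l>n\E[U_1]+g_n/2\Big)\le n^{-K/2+o(1)},
\]
which is $o(p^{-2})$ if $K$ is large enough. A union bound over all pairs shows
that $M_{n,p}\le nA_n\E[U_1]+\beta_n/2$ with probability tending to one.

On the other hand, $D_{12}\ge A_n\sum_lU_l$ and $\Var(\sum_lU_l)=o(g_n^2)$. By
Chebyshev's inequality, $\nu_n\ge nA_n\E[U_1]-\beta_n/4$ for large $n$. Thus
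$M_{n,p}-\nu_n\le3\beta_n/4$ with probability tending to one. This contradicts
\eqref{eq:stable}.\qed

\subsection{Proof of Corollary \ref{cor:mom}}
(i) Condition (B1) gives $\E[Z^{2+\beta}]<\infty$ for $0<\beta<s-2$, and
$\P(X^2>t)=o(t^{-s}(\log t)^{s/2})$. For every $\vep>0$ we get
\[
np\,\P(X^2>\vep\sqrt{nL})
=o\Big(\frac{p}{(\log p)^{s/2}}\cdot\frac{(\log n)^{s/2}}{n^{(s-2)/2}}\Big)=o(1),
\]
because $x/(\log x)^{s/2}$ is eventually increasing. By \eqref{eq:ZX},
Proposition~\ref{prop:expl}(a) applies.

(ii) Under (B2), \eqref{eq:ZX} gives $\E[\exp(\eta4^{-r}Z^r)]<\infty$, so
Proposition~\ref{prop:expl}(b) or (c) applies. If (B2) fails, there are
$t_k\to\infty$ with $-\log\P(X^2>t_k)=o(t_k^r)$. We may assume that
$n_k:=\lceil t_k^{2-r}\rceil$ is strictly increasing. Put
$p_{n_k}:=\lceil1/\P(X^2>t_k)\rceil$, and $p_n:=n$ for all other $n$. Then
$p\to\infty$ and $\log p=o(n^{r/(2-r)})$. Along $n=n_k$ we have
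$\sqrt{nL}=o(t_k)$, so eventually
$\Delta_{n,p}(9\sigma)\ge np\,\P(X^2>t_k)\ge n$. By Theorem~\ref{thm:main}(ii),
\eqref{eq:G} fails.\qed

\subsection{Proof of Proposition \ref{prop:super}}
Put $w_1=1/8$ and $n_0=0$. Given $w_k$, choose $n_k>n_{k-1}$ with
$p_{n_k}w_k^{n_k}\ge k$, which is possible by assumption. Then set
$w_{k+1}:=\min\{w_k/2,\,1/(kn_kp_{n_k})\}$. Let $a_k:=1-2^{-k}$. Let $X$ take
each of the values $\pm a_k$ with probability $w_k$, and the value $0$ with the
remaining probability. The atoms of $Z$ accumulate at its essential supremum $4$,
which is not an atom. Hence $Z$ is non-lattice and $J^*=\infty$.

Let $n=n_k$. The probability that some $|X_{il}|$ exceeds $a_k$ is at most
$4npw_{k+1}\le4/k$. Each of the two points $\pm(a_k,\ldots,a_k)^\top$ is missing
from the sample with probability at most $\exp(-pw_k^n)\le e^{-k}$. Thus
$\P(M_{n,p}=4na_k^2)\to1$ along $(n_k)$, which rules out a nondegenerate limit.
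Rescaling $X$ to unit variance completes the proof.\qed

\appendix
\section{Technical tools}

\subsection{Poisson approximation}
The first lemma is a special case of \cite[Theorem~1]{AGG}.

\begin{lemma}\label{lem:agg}
Let $\x_1,\ldots,\x_p$ be iid and let $I_{ij}=g(\x_i,\x_j)$ for a symmetric
measurable function $g$ with values in $\{0,1\}$. Then
\[
\Big|\P\Big(\sum_{i<j}I_{ij}=0\Big)-\exp(-\tilde p\,\E[I_{12}])\Big|
\le p^3(\E[I_{12}])^2+p^3\,\E[I_{12}I_{13}].
\]
\end{lemma}

The second is a special case of Kallenberg's criterion; see
\cite[Proposition~3.22]{Res}.

\begin{lemma}\label{lem:kal}
Let $N_n$ be point processes on $\R$ and put $\lambda(A)=\int_Ae^{-x}\,dx$.
Suppose that $\E[N_n(A)]\to\lambda(A)$ and $\P(N_n(A)=0)\to e^{-\lambda(A)}$ for
every finite union $A$ of bounded intervals $(x,y]$. Then $N_n$ converges in
distribution to a Poisson process with mean measure $\lambda$.
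\end{lemma}

\subsection{Large deviations and positive correlation}
The next result is Petrov's uniform version \cite{Pet} of the theorem of Bahadur
and Ranga Rao \cite{BR}.

\begin{lemma}\label{lem:br}
Let $Z$ be non-lattice with $\E[e^{\eta|Z|}]<\infty$ for some $\eta>0$, and let
$S_n$ be a sum of $n$ independent copies of $Z$. With $\Lambda$, $J$ and
$\theta^*$ as in Theorem~\ref{thm:exp},
\[
\P\big(S_n\ge n\Lambda'(\theta)\big)
=\frac{e^{-nJ(\theta)}}{\theta\sqrt{2\pi n\Lambda''(\theta)}}\,(1+o(1))
\]
uniformly for $\theta$ in compact subsets of $(0,\theta^*)$.
\end{lemma}

Finally, we use Harris's inequality in the form given in \cite{EPW}.

\begin{lemma}\label{lem:harris}
If the indicators of two events $A$ and $B$ are coordinatewise nondecreasing
functions of the same finite family of independent real random variables, then
$\P(A\cap B)\ge\P(A)\P(B)$.
\end{lemma}

\end{document}
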